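\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,bm}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\CFK{\widehat{\operatorname{CFK}}}
\def\HFK{\widehat{\operatorname{HFK}}}
\def\D{\mathcal{D}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\w{\mathbf{w}}
\def\minus{\smallsetminus}
\DeclareMathOperator{\lk}{lk}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}{Theorem}

\begin{document}

\title[Lifted Grid Diagrams and Knot Floer Homology]
{A Short Proof that Lifted Grid Diagrams Compute Knot Floer Homology
in Cyclic Branched Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Levine's theorem that the knot Floer homology
of the preimage of a knot $K$ in its $m$-fold cyclic branched cover can
be computed by counting rectangles in a lifted grid diagram. We find
the differential by projecting domains to the grid, and we fix the
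Alexander grading by evaluating one determinant modulo $2$.
\end{abstract}

\maketitle

\section{Introduction}

The knot Floer homology $\HFK$ of Ozsv\'ath and Szab\'o \cite{OSzKnot}
and Rasmussen \cite{R} is defined for any nulhomologous knot in a
closed, oriented three-manifold. One such knot is the preimage
$\tilde K$ of a knot $K\subset S^3$ under the $m$-fold cyclic branched
covering $\pi\colon\Sigma^m(K)\to S^3$. Grigsby \cite{G1,G2} studied
$\HFK(\Sigma^m(K),\tilde K)$ and computed it for double covers of
two-bridge knots. Levine \cite{Lev} then gave an algorithm for all $K$
and $m$, by lifting the grid complex of Manolescu, Ozsv\'ath, and Sarkar
\cite{MOS}. This paper gives a simpler proof that his algorithm is
correct. Floer homology is taken with coefficients in $\Z/2$.

Fix an $n\times n$ grid diagram for $K$. Thus one square in every row
and every column is marked $X$, and another is marked $O$. The
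projection of $K$ runs vertically from $X$ to $O$ and horizontally from
$O$ to $X$, with vertical strands on top. Identifying opposite sides
gives a torus $T$, with horizontal circles
$\alpha_0,\dots,\alpha_{n-1}$ and vertical circles
$\beta_0,\dots,\beta_{n-1}$.

Cut $T$ along the vertical strands. For a path $\gamma$ that avoids the
markings, let $\lambda(\gamma)$ be its signed number of crossings with
the cuts. A crossing from left to right counts $+1$ if the top of the
cut is an $X$ and $-1$ if it is an $O$; a crossing from right to left
counts oppositely. Assemble a surface $\tilde T$ from copies $T_k$
($k\in\Z/m$) of the cut torus, so that the lift of $\gamma$ that starts
in $T_k$ ends in $T_{k+\lambda(\gamma)}$. Every grid circle has
$\lambda=0$, and so has $m$ lifts, each projecting homeomorphically.

A \emph{generator} is a set of $mn$ intersection points of the lifted
circles, with one point on each circle. Consider an embedded rectangle
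in $T$ that is bounded by grid lines and contains no marking. A lift of
it to $\tilde T$ is an \emph{empty rectangle from $\x$ to $\y$} if:
\begin{itemize}
\item its lower-left and upper-right corners form $\x\minus\y$, and its
other two corners form $\y\minus\x$;
\item its interior is disjoint from $\x$.
\end{itemize}
Levine's complex $C$ has the generators as a basis over $\Z/2$, and
$\partial\x$ is the sum of those $\y$ for which an empty rectangle from
$\x$ to $\y$ exists. Its Alexander and Maslov gradings are given by
\eqref{eq:A} and \eqref{eq:M} below. Let $V$ be the bigraded vector
space with one basis element in bigrading $(0,0)$ and one in bigrading
$(-1,-1)$.

\begin{thm}[Levine]\label{thm:main}
For every knot $K\subset S^3$, every $n\times n$ grid diagram for $K$,
and every $m\ge2$, there is an isomorphism of bigraded groups
\[
H_*(C,\partial)\cong\HFK(\Sigma^m(K),\tilde K)\otimes V^{\otimes(n-1)}
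\]
that respects the splitting by spin$^c$ structures.
\end{thm}

Here the Alexander grading on the right is taken with respect to a lift
of a Seifert surface for $K$. We do not assume that $\Sigma^m(K)$ is a
rational homology sphere.

The proof in \cite{Lev} has two substantial ingredients, and we need
neither. The first is the classification of holomorphic disks in nice
diagrams \cite[Theorem 3.3]{SW}. Its proof determines the source
surface of a holomorphic curve, analyzes the induced tiling of that
surface, and shows that the resulting immersion is an embedding. We use
only the boundary of the domain: it consists of four arcs, and their
projection to $T$ bounds the rectangle. The second ingredient is the
computation of the Alexander grading, which splits each generator into
$m$ parts and then compares equivariant vector fields and Chern classes
on two zero-surgeries. We obtain the relative grading from one linking
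number and the additive constant from one determinant.

Several ideas come from earlier work. The lifted diagram, its
intersection pattern, and Lemma \ref{lem:link} are from \cite{Lev}.
Counting corners with the index formula goes back to \cite{MOS,SW}. The
closest precedent for our use of the projection is due to Ozsv\'ath,
Stipsicz, and Szab\'o \cite[Section 5]{OSS}, who combine it with source
surfaces to prove embeddedness in simple three-fold covers of grids.
The Alexander grading is normalized by a count modulo $2$ in
\cite[Section 2]{MOS}, and by an Euler characteristic in \cite{Dr}. Our
determinant is a grid version of Fox's product formula \cite{F}. (For a
combinatorial proof of invariance, which is a different question, see
\cite{DS}.)

Section \ref{sec:review} states the results that we quote. Section
\ref{sec:covers} lifts an arbitrary Heegaard diagram to the branched
cover, and Section \ref{sec:grid} specializes to grids and proves
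Theorem \ref{thm:main}. Section \ref{sec:obs} contains two remarks on
the proof.

\section{Review of knot Floer homology}\label{sec:review}

Let $K\subset Y$ be an oriented knot with a Seifert surface $F$. A
\emph{$2n$-pointed Heegaard diagram} $\D=(S,\bm\alpha,\bm\beta,\w,\z)$
for $(Y,K)$ comes from a splitting $Y=H_\alpha\cup_S H_\beta$ of the
following kind. The $\alpha$ circles bound disjoint disks in
$H_\alpha\minus K$, and these disks cut $H_\alpha$ into $n$ balls, each
meeting $K$ in one unknotted arc. The $\beta$ circles do the same in
$H_\beta$. The knot crosses $S$ positively at the points of $\z$ and
negatively at those of $\w$.

The complex $\CFK(\D)$ is generated by the sets of points of
$\bm\alpha\cap\bm\beta$ that contain one point on each circle. A
\emph{domain} from $\x$ to $\y$ is an integer combination $D$ of the
regions of $S\minus(\bm\alpha\cup\bm\beta)$ such that the $\alpha$ part
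of $\partial D$ has boundary $\y-\x$. Write $n_\w(D)$ and $n_\z(D)$ for
its total multiplicities at $\w$ and $\z$. The differential counts
holomorphic disks whose domains have Maslov index $\mu=1$ and
$n_\w=n_\z=0$. Only nonnegative domains have holomorphic
representatives. The diagram is \emph{admissible} if zero is the only
nonnegative domain from a generator to itself with $n_\w=0$.

Let $\gamma_{\x,\y}$ be a $1$-cycle that runs from $\x$ to $\y$ along
$\bm\alpha$ and back along $\bm\beta$. Its class in $H_1(Y)$ is the
difference between the spin$^c$ structures of $\x$ and $\y$. The
Alexander and Maslov gradings satisfy
\begin{equation}\label{eq:relative}
\begin{aligned}
A(\x)-A(\y)&=\gamma_{\x,\y}\cdot F,\\
M(\x)-M(\y)&=\mu(D)-2n_\w(D),
\end{aligned}
\end{equation}
where $D$ is a domain from $\x$ to $\y$. In a non-torsion spin$^c$
structure, the second formula is read modulo its dependence on $D$.
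Across torsion spin$^c$ structures, it gives the relative $\Q$-grading
if we allow $D$ to have rational coefficients \cite[Section 2.3]{LL}.

We quote four foundational facts.

\begin{enumerate}
\item[(F1)] \emph{The index formula} \cite[Section 4]{Lip}. Let
$N_D(p)$ be the sum of the multiplicities of $D$ in the four quadrants
at $p$, and let $N_D(\x)=\sum_{p\in\x}N_D(p)$. Then
\[
\mu(D)=e(D)+\tfrac14\bigl(N_D(\x)+N_D(\y)\bigr),
\]
where $e$ is linear in $D$ and equals $1-k/2$ on a $2k$-gon.

\item[(F2)] \emph{Rectangles} \cite[Theorem 3.4]{SW}. Suppose that a
domain from $\x$ to $\y$ is an embedded rectangle with no point of $\x$
in its interior. Then it has index one and, up to translation, a unique
holomorphic representative, which is regular for generic curves. (The
count comes from the Riemann mapping theorem. By degree, the
nonconstant part of a representative is the rectangle itself, and this
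double covers the strip in one way.)

\item[(F3)] \emph{Extra basepoints.} If $\D$ is admissible, then
\[
H_*(\CFK(\D))\cong\HFK(Y,K)\otimes V^{\otimes(n-1)},
\]
compatibly with spin$^c$ structures and relative gradings. The absolute
gradings on $\CFK(\D)$ are normalized by this isomorphism. See
\cite[Proposition 2.3]{MOS} for $Y=S^3$. The proof is a local
stabilization argument from \cite{OSzLink}, which is stated for
arbitrary $Y$ in \cite[Section 2.1]{BVV}.

\item[(F4)] \emph{Symmetry} \cite[Proposition 3.10]{OSzKnot}. Summed
over all spin$^c$ structures, $\HFK(Y,K)$ has the same dimension in
Alexander gradings $i$ and $-i$.
\end{enumerate}

We also need the grid formula for the symmetrized Alexander polynomial
$\Delta_K$ of a knot in $S^3$. For a grid point $p$, let $\nu(p)$ be
the winding number of the knot projection about $p$. This vanishes on
the boundary of the planar grid, so it is well defined on $T$. Put
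$\nu_{ij}=\nu(\beta_i\cap\alpha_j)$ and
\[
a=\frac{1-n}{2}+\frac18\sum_p\nu(p),
\]
where $p$ runs, with repetition, over the four corners of each of the
$2n$ marked squares. Then
\begin{equation}\label{eq:det}
s^a\det\bigl(s^{-\nu_{ij}}\bigr)\equiv(1+s^{-1})^{n-1}\Delta_K(s)\pmod 2.
\end{equation}
This is the Euler characteristic of \cite[Theorem 1.1]{MOS}. A proof
without Floer homology is in \cite[Section 3.3]{Book}. Since
$\Delta_K(1)=1$, both sides are nonzero modulo $2$.

\section{Heegaard diagrams in cyclic branched covers}\label{sec:covers}

Recall that the monodromy of $\pi\colon\Sigma^m(K)\to S^3$ along a loop
in $S^3\minus K$ is the linking number of the loop with $K$, reduced
modulo $m$.

\begin{lemma}\label{lem:lift}
The preimage $\tilde\D$ of a $2n$-pointed Heegaard diagram $\D$ for
$(S^3,K)$ is a $2n$-pointed Heegaard diagram for
$(\Sigma^m(K),\tilde K)$.
\end{lemma}

\begin{proof}
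Each $\alpha$ disk misses $K$, so it lifts to $m$ disjoint disks. These
cut $\pi^{-1}(H_\alpha)$ into the preimages of the $n$ balls. The
$m$-fold cyclic cover of a ball branched along an unknotted arc is
again a ball with an unknotted arc. The same argument applies to
$H_\beta$.
\end{proof}

\begin{lemma}\label{lem:link}
Let $\tilde F$ be a lift of a Seifert surface $F$ for $K$. Every
$1$-cycle $\gamma$ in $\Sigma^m(K)\minus\tilde K$ satisfies
$m\,(\gamma\cdot\tilde F)=\lk(\pi_*\gamma,K)$.
\end{lemma}

\begin{proof}
Two consecutive lifts of $F$ together bound a copy of $S^3$ cut open
along $F$. Hence $\gamma$ has the same intersection number with all $m$
lifts. The sum of these numbers is $\pi_*\gamma\cdot F$.
\end{proof}

\section{Lifted grid diagrams}\label{sec:grid}

Now let $\D$ be the grid diagram on $T\subset S^3$, with $\w$ the $O$
markings and $\z$ the $X$ markings. The cuts are the vertical strands
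of the knot projection, so
\begin{equation}\label{eq:lambda}
\lambda=
\begin{cases}
\nu(q)-\nu(p)&\text{on an $\alpha$ arc from $p$ to $q$},\\
0&\text{on a $\beta$ arc}.
\end{cases}
\end{equation}
On cycles in $T\minus(\w\cup\z)$ we have $\lambda=\lk(\,\cdot\,,K)$.
Indeed, both vanish on the grid circles, and both equal $+1$ on a small
counterclockwise loop about an $X$ and $-1$ on one about an $O$. These
curves generate the first homology. It follows that
$\pi^{-1}(T)=\tilde T$, and that $\CFK(\tilde\D)$ has the same
generators as $C$.

An unmarked square lifts to $m$ squares, and a marked square lifts to
one $4m$-gon. Let $\tilde\beta_i^k$ be the lift of $\beta_i$ in $T_k$,
and let $\tilde\alpha_j^l$ be the lift of $\alpha_j$ that starts at the
left edge of $T_l$. By \eqref{eq:lambda},
\begin{equation}\label{eq:meet}
\#\bigl(\tilde\beta_i^k\cap\tilde\alpha_j^l\bigr)=
\begin{cases}
1&\text{if }k\equiv l+\nu_{ij}\pmod m,\\
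0&\text{otherwise}.
\end{cases}
\end{equation}

The gradings on $C$ are those of \cite{Lev}. The Alexander grading is
\begin{equation}\label{eq:A}
A(\x)=a-\frac1m\sum_{p\in\x}\nu(\pi(p)).
\end{equation}
The Maslov grading and the spin$^c$ splitting are by definition those
of $\tilde\D$. Since a $4m$-gon has $e=1-m$, formulas
\eqref{eq:relative} and (F1) give
\begin{equation}\label{eq:M}
\begin{split}
M(\x)-M(\y)={}&\tfrac14\bigl(N_D(\x)+N_D(\y)\bigr)\\
&-(m+1)\,n_\w(D)-(m-1)\,n_\z(D).
\end{split}
\end{equation}
As in \cite{Lev}, no formula is asserted for the absolute normalization
of $M$. What must be proved is that $\partial$ is the Floer
differential and that \eqref{eq:A} is the Floer Alexander grading. We
begin with the differential.

\begin{lemma}\label{lem:domains}
Let $D$ be a nonnegative domain in $\tilde\D$ from $\x$ to $\y$, with
$n_\w(D)=0$.
\begin{enumerate}
\item[(a)] If $\x=\y$, then $D=0$. Thus $\tilde\D$ is admissible.
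\item[(b)] If $n_\z(D)=0$ and $\mu(D)=1$, then $D$ is an empty
rectangle.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The boundary of $\pi_*D$ is a combination of whole circles, so
$\pi_*D$ is a combination of rows and columns. The sum of all its
multiplicities is therefore $n$ times the sum of its multiplicities at
the $O$ markings, which is zero. As $D\ge0$, we get $D=0$.

(b) All regions of $D$ are squares, so (F1) reads
\[
N_D(\x)+N_D(\y)=4.
\]
By (a), $\x\ne\y$. The two generators cannot differ in only one point,
because an $\alpha$ circle meets a $\beta$ circle at most once. So at
least four points belong to exactly one of $\x$ and $\y$. Call them
\emph{corners}. Since $\partial D$ is nonzero near a corner, $N_D\ge1$
there. Hence there are exactly four corners, $D$ is a single quadrant
of multiplicity one near each, and $D$ vanishes near $\x\cap\y$.

Along a lifted circle, the coefficient of $\partial D$ changes only at
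corners. A circle with no corner passes through a point of $\x\cap\y$,
so it does not appear in $\partial D$. Every other circle contains
exactly two corners. At each of them the coefficient is $\pm1$ on one
side and $0$ on the other, so the circle contributes one arc. By
\eqref{eq:meet}, no two of these four arcs share both endpoints. Thus
$\partial D$ is a single closed path of four arcs, and it turns left at
every corner.

Because $\pi$ is injective on each lifted circle, the projected path
goes right, up, left, and down along four embedded arcs. It is
therefore the boundary of an embedded rectangle $R\subset T$, and
\[
\pi_*D=R+cT\qquad\text{for some }c\in\Z.
\]
A square outside $R$ shows that $c\ge0$. The marked squares, where
$\pi_*D$ vanishes, then show that $c=0$ and that $R$ contains no
marking. So $R$ has a lift $\tilde R$ with boundary $\partial D$. The
cycle $D-\tilde R$ vanishes at the basepoints and $\tilde T$ is
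connected, so $D=\tilde R$. The horizontal arcs of $\partial D$ start
at points of $\x$, which are thus the lower-left and upper-right
corners. The rectangle is empty because $D$ vanishes near $\x\cap\y$.
\end{proof}

\begin{prop}\label{prop:diff}
The differential of $\CFK(\tilde\D)$ is $\partial$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:domains} and (F2), the coefficient of $\y$ in the
Floer differential of $\x$ is the number of empty rectangles from $\x$
to $\y$, modulo $2$. We check that there is at most one. Such a
rectangle is determined by its projection, since the two points of
$\x\minus\y$ have distinct images in $T$. The two possible projections
are $I\times J$ and $I'\times J'$, where $I'$ and $J'$ are the arcs
complementary to $I$ and $J$. If both were unmarked, the markings in
the columns of $I$ would be exactly the markings in the rows of $J'$.
They would then trace out a proper, nonempty sublink of the knot $K$,
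which is impossible.
\end{proof}

\begin{prop}\label{prop:alex}
The function $A$ in \eqref{eq:A} is the Alexander grading of
$\CFK(\tilde\D)$ with respect to $\tilde F$.
\end{prop}

\begin{proof}
Lemma \ref{lem:link} and \eqref{eq:lambda} give
\[
\gamma_{\x,\y}\cdot\tilde F
=\frac1m\lambda(\pi_*\gamma_{\x,\y})
=\frac1m\Bigl(\sum_{q\in\y}\nu(\pi(q))-\sum_{p\in\x}\nu(\pi(p))\Bigr),
\]
which is $A(\x)-A(\y)$. So $A$ exceeds the Alexander grading by a
constant $c$, and we must show that $c=0$.

We work in characteristic $2$. For a nonzero Laurent polynomial $f$,
possibly with fractional exponents, let $\sigma(f)$ be the sum of its
highest and lowest exponents. Note that
$\sigma(fg)=\sigma(f)+\sigma(g)$. Put $P(t)=\sum_\x t^{A(\x)}$. Passing
to homology preserves the parity of the dimension in each Alexander
grading. So by (F3) and (F4),
\[
P(t)=t^c(1+t^{-1})^{n-1}Q(t)\qquad\text{with }Q(t)=Q(t^{-1}).
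\]
It therefore suffices to prove that $P\ne0$ and $\sigma(P)=1-n$.

Let $W$ be the $mn\times mn$ matrix whose entry in position
$(\tilde\beta_i^k,\tilde\alpha_j^l)$ is $s^{-\nu_{ij}}$ if these
circles meet, and $0$ otherwise. The nonzero terms in the expansion of
$\det W$ correspond to the generators, so
\[
P(s^m)=s^{ma}\det W.
\]
By \eqref{eq:meet}, the $(i,j)$ block of $W$ is $(sZ)^{-\nu_{ij}}$,
where $Z$ is the permutation matrix of $l\mapsto l-1$ on $\Z/m$. Over
the algebraic closure of $\Z/2$, conjugate $Z$ to a triangular matrix.
Its diagonal entries $\omega_1,\dots,\omega_m$ are nonzero. Conjugate
all the blocks of $W$ in the same way, and regroup the rows and columns
by their position within a block. The result is block triangular, and
its $k$th diagonal block is the $n\times n$ matrix
$\bigl((\omega_ks)^{-\nu_{ij}}\bigr)$. Hence
\begin{equation}\label{eq:product}
P(s^m)=s^{ma}\prod_{k=1}^m f(\omega_ks),
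\qquad\text{where }f(s)=\det\bigl(s^{-\nu_{ij}}\bigr).
\end{equation}
By \eqref{eq:det}, $f\ne0$ and $2a+\sigma(f)=1-n$. The same exponents
occur in $f(\omega_ks)$ as in $f(s)$. Thus $P\ne0$ and
$\sigma(P)=2a+\sigma(f)=1-n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:lift} and \ref{lem:domains}(a), $\tilde\D$ is an
admissible $2n$-pointed Heegaard diagram for $(\Sigma^m(K),\tilde K)$.
By Propositions \ref{prop:diff} and \ref{prop:alex}, $(C,\partial)$
equals $\CFK(\tilde\D)$, with the same gradings and the same spin$^c$
splitting. Now apply (F3).
\end{proof}

\section{Observations}\label{sec:obs}

Lemma \ref{lem:domains} is short because of two properties that a
general nice diagram lacks. An $\alpha$ circle meets a $\beta$ circle
at most once, and every circle projects injectively to the grid. The
first forces the domain to have four corners, and the second makes
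embeddedness automatic.

Levine states the Alexander grading as an average: if $\x$ is a union
of lifts of $m$ generators of $\D$, then $A(\x)$ is the mean of their
Alexander gradings. For grid diagrams this is immediate from
Proposition \ref{prop:alex}, since the grading downstairs is
$a-\sum\nu$. The proof above never needs such a decomposition to exist.

\end{document}
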